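\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Inverse Moment Methods for Learning Intersections of Quadratic Thresholds in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider learning a binary response that indicates whether a $d$-dimensional Gaussian predictor satisfies $k$ unknown polynomial inequalities. We first recover the decision boundary from the null space of a kernel matrix of inverse moments, and then carry observed labels to a new point along paths that avoid this boundary. For quadratic inequalities, the method attains error $\eps$ in time $d^{O(k)}\eps^{-O_k(1)}$. This settles a question of Diakonikolas, Kane, Ma, Ren and Tran (2026), whose algorithm takes time $d^{O(k)}2^{O_k(\log^3(1/\eps))}$. For inequalities of any degree $m$, the time is $d^{O(km)}2^{O_{k,m}(\log^2(1/\eps))}$. To our knowledge, this is the first bound for $m\ge3$ in which the exponent of $d$ does not depend on $\eps$. No margin, rank or genericity condition is imposed. By an invariance result, all but $\mathrm{poly}(1/\eps)$ of the predictors may be observed with additive error of unknown distribution.
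\end{abstract}

\section{Introduction}

Predicting a response from a few unknown features of many variables is a basic problem in statistics and learning theory. When the features are linear, they can often be found from the inverse moments, that is, the moments of the predictor given the response (Li, 1991; Li and Wang, 2007). In particular, the first two inverse moments lead to polynomial-time algorithms for intersections of a fixed number of halfspaces under Gaussian or uniform predictors (Blum and Kannan, 1997; Vempala, 2010; Diakonikolas et al., 2018). Much less is known for nonlinear features. We consider the model
\begin{equation}\label{eq:model}
y=1_K(x),\qquad K=\{x\in\R^d: q_1(x)\ge0,\ldots,q_k(x)\ge0\},\qquad x\sim N(0,I_d),
\end{equation}
where $q_1,\ldots,q_k$ are unknown polynomials of degree at most $m$. From independent observations, we wish to compute a classifier whose error probability is at most $\eps$. The response may depend on all $d$ linear directions, as it does for a spherical shell.

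For fixed $k$ and $m$, polynomial regression solves this problem in time $d^{O(1/\eps^2)}$ (Klivans et al., 2008; Kane, 2011). Recently, Diakonikolas et al.\ (2026) removed $\eps$ from the exponent of $d$ when $m=2$. Their algorithm takes time $d^{O(k)}2^{O_k(\log^3(1/\eps))}$, and they showed that statistical query algorithms cannot avoid a cost of $d^{\Omega(k)}$. They left open whether the running time can be polynomial in both $d$ and $1/\eps$ for every fixed $k$. Their analysis also relies on the eigenvalues and discriminants of quadratics, so it does not cover higher degrees.

Our approach resembles the sufficient forecasting method of Luo et al.\ (2017), whose invariance result we extend to allow noisy predictors. Following directional regression, they pair the predictor with an independent copy and build a kernel matrix from contrasts between marginal and inverse second moments. An independent error in the predictor cancels from these contrasts. An eigen-decomposition then gives the structure of the model, and the forecast is made nonparametrically. In this paper, we form such contrasts at higher orders. The independent error still cancels, and so does the contribution of the interior of $K$, which leaves only the boundary. The method has the following steps.

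\medskip\noindent
Step 1. Estimate the inverse moments of order at most $4km$.

\noindent
Step 2. From the small eigenvalues of a kernel matrix of these moments, construct a nonnegative polynomial $W$ that nearly vanishes on the boundary of $K$.

\noindent
Step 3. Place the new point and a positive observation in a common random subspace of low dimension. Predict $1$ if they are joined there by a path on which $W$ stays away from zero.

\medskip
We prove that the sample size and the running time are at most
\[
d^{O(k)}\eps^{-C}\quad\text{for } m=2,\qquad\quad d^{O(km)}\eps^{-C\log(1/\eps)}\quad\text{for every } m,
\]
where $C$ depends only on $k$ and $m$. The first bound answers the question of Diakonikolas et al.\ (2026), with an exponent of $d$ of the same order as in their lower bound. The second covers all degrees, with a better dependence on $\eps$ than was known for quadratics. We do not obtain polynomial time for $m\ge3$.

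Step 2 has two close precedents. Lasserre and Putinar (2015) used Stokes' theorem to find the algebraic boundary of a bounded set in the null space of a matrix of exact moments; see also Br\'ehard et al.\ (2019). Diakonikolas et al.\ (2026) wrote inverse moments as signed sums over boundary crossings on lines, and used a derivative of $q_1\cdots q_k$ to detect influential directions. We add a stability bound for the null space that is free of $d$ and holds for arbitrarily degenerate polynomials. Step 3 rests on a connectivity theorem for Gaussian space, which appears to be new. Low-degree moments have also been used recently to estimate a distribution from samples truncated to sets such as $K$ (arXiv:2612.08812), which is a different task from classification.

Throughout, $m\ge2$ and $D=km$. Constants in $O(\cdot)$ are absolute. The positive constants $C$ and $c$ may change between appearances, and depend only on $k$, $m$ and the bound in Assumption~\ref{as:noise}. Running times count operations on real numbers, with unit cost for a Gaussian draw and cubic cost for an eigen-decomposition. All proofs are given in the supplement that follows \S5.

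\section{Consistency of the inverse moments}

Let $\gamma$ be the standard Gaussian measure. For a polynomial, $\|\cdot\|$ denotes its $L^2(\gamma)$ norm, and for a linear map it denotes the operator norm. The Euclidean norm is $|\cdot|$; for a multi-index, $|\cdot|$ is the sum of the entries.

\begin{assumption}[Response]\label{as:model}
The pair $(x,y)$ follows model (\ref{eq:model}), with $\|q_i\|=1$ for all $i$.
\end{assumption}

\begin{assumption}[Observations]\label{as:noise}
We can draw independent exact observations $(x,y)$ and independent surrogate observations $(\tilde x,y)$. Here $\tilde x=x+u$, the error $u$ is independent of $(x,y)$, and $\max_iE|u_i|^{8D}$ is bounded by a known constant.
\end{assumption}

The normalization in Assumption~\ref{as:model} is no restriction, since each $q_i$ can be rescaled and a zero polynomial can be replaced by $1$. Assumption~\ref{as:noise} contains the usual learning model as the case $u=0$. Otherwise, the law of $u$ is unknown and its coordinates may be dependent.

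Let $h_\alpha$ be the orthonormal Hermite polynomials, and collect the inverse moments in the vector $\mu$ with entries $\mu_\alpha=E\{y\,h_\alpha(x)\}$, $|\alpha|\le4D$. The next lemma extends the invariance result of Luo et al.\ (2017, Lemma 1) to all these orders.

\begin{lemma}\label{lem:inv}
(Invariance) As formal power series in $t\in\R^d$, up to degree $4D$,
\begin{equation}\label{eq:ratio}
\frac{E\{y\exp(t^\top\tilde x)\}}{E\{\exp(t^\top\tilde x)\}}=\sum_\alpha\mu_\alpha\frac{t^\alpha}{\sqrt{\alpha!}}.
\end{equation}
Define $\widehat\mu$ by replacing the expectations with averages over $n$ surrogate observations. If $\zeta\in(0,1)$ and $n\ge C(d+1)^{8D}\zeta^{-2}$, then $|\widehat\mu-\mu|\le\zeta$ with probability at least $0.99$.
\end{lemma}

Step 2 uses the data only through $\widehat\mu$. Exact observations are therefore needed only in Step 3, where their number will not depend on $d$.

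\section{Boundary recovery based on a kernel matrix}

\subsection{A boundary identity}

Let $z$ be an independent copy of $x$, and put
\[
x_\theta=x\cos\theta+z\sin\theta,\qquad z_\theta=-x\sin\theta+z\cos\theta .
\]
The pair $(x_\theta,z_\theta)$ has the same law for every $\theta$, a fact that Kane (2011) used to bound the noise sensitivity of polynomial thresholds. For a polynomial $R(x,z)$, write $R[\theta]=R(x_\theta,z_\theta)$. This is a trigonometric polynomial whose derivative is $(\partial R)[\theta]$, where $\partial R=z^\top\nabla_xR-x^\top\nabla_zR$. For $\deg R\le4D$, define
\begin{equation}\label{eq:Lambda}
\Lambda(R)=E(y\,\partial R)=\sum_{|\alpha|\le4D}\mu_\alpha\,E\{h_\alpha(x)\,\partial R\}.
\end{equation}
For example, $\Lambda(x_iz_j)$ is the $(i,j)$th entry of $\Pr(y=1)\{\var(x)-E(xx^\top\mid y=1)\}$, the contrast that appears in directional regression.

Almost surely, the set $I=\{\theta:x_\theta\in K\}$ is a finite union of arcs and points. Call $\theta$ a \emph{crossing} if the two one-sided limits of $1_I$ at $\theta$ differ. Set $\chi(\theta)=1$ if the circle enters $K$ there and $\chi(\theta)=-1$ if it leaves.

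\begin{lemma}\label{lem:boundary}
We have $\Lambda(R)=-(2\pi)^{-1}E\sum_\theta\chi(\theta)R[\theta]$, where the sum runs over the crossings. In particular, $\Lambda$ vanishes on multiples of $P=q_1\cdots q_k$.
\end{lemma}

Let $Q$ range over the polynomials in $x$ of degree at most $D$, and $V$ over the polynomials in $(x,z)$ of degree at most $3D$. Define a linear map $T$ and the kernel matrix $M$ by
\begin{equation}\label{eq:kernel}
\langle TQ,V\rangle=\Lambda(QV),\qquad M=T^\top T,
\end{equation}
in the Hermite bases. By Lemma~\ref{lem:boundary}, $P$ lies in the null space of $M$. The following theorem is a quantitative converse.

\begin{theorem}\label{thm:stable}
Let $\eta,\kappa\in(0,1)$, and let $W$ be a convex combination of squares $Q^2$ with $\|Q\|=1$ and $\|TQ\|\le2\eta$. Then, for every $t\in[0,\pi]$,
\[
\Pr\Big\{1_K(x_0)\ne1_K(x_t),\ \min_{0\le\theta\le t}W(x_\theta)\ge\kappa\Big\}\le C(\eta^c/\kappa+\kappa^{1/m}).
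\]
\end{theorem}

Thus the label rarely changes along an arc unless $W$ nearly vanishes on it. The constants are uniform in $d$ and in the $q_i$, which may have repeated, common or nearly common factors.

\subsection{Consistency of the estimated boundary}

Let $\widehat T$ and $\widehat M$ be obtained by using $\widehat\mu$ in (\ref{eq:Lambda}) and (\ref{eq:kernel}). Let $\hS$ be the span of the eigenvectors of $\widehat M$ with eigenvalues at most $\eta^2$. A single member of $\hS$ may have spurious zeros inside $K$, which would block the paths in Step 3. We remove them by approximately maximizing $E\log(W+\kappa)$ over mixtures of squares. The iteration is that of Frank and Wolfe (1956), and the stopping rule is a relaxed form of the gradient condition for mixture likelihoods (Lindsay, 1983).

\medskip\noindent
Implementation of Step 2. Start from $W=Q^2$ for any unit $Q\in\hS$. Using fresh simulated Gaussian vectors, estimate the quadratic form $Q\mapsto E\{Q^2/(W+\kappa)\}$ on $\hS$ to within $1$ in operator norm. Stop if the largest estimated eigenvalue is at most $3$. Otherwise take a leading unit eigenvector $Q$, replace $W$ by $(1-\lambda)W+\lambda Q^2$ with $\lambda=c\kappa^2$, and repeat.

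\begin{theorem}\label{thm:arc}
Let $\xi\in(0,1/2)$, $\kappa=c\xi^{4k+m+3}$ and $\eta=\xi^C$. Under Assumptions~\ref{as:model} and~\ref{as:noise}, Steps 1 and 2 can be run with $d^{O(D)}\xi^{-C}$ surrogate observations and operations, so that with probability at least $0.98$ the output $W$ has the following property. For every $t\in[0,\pi]$, with probability at least $1-\xi$ over a fresh pair $(x,z)$,
\begin{itemize}
\item[1)] if $W(x_\theta)\ge\kappa$ for all $\theta\in[0,t]$, then $1_K(x_0)=1_K(x_t)$;
\item[2)] if $\min_iq_i(x_\theta)\ge\xi$ for all $\theta\in[0,t]$, then $W(x_\theta)\ge\kappa$ for all $\theta\in[0,t]$.
\end{itemize}
\end{theorem}

Statement 1) allows us to carry a label along an arc. Statement 2) says that arcs well inside $K$ remain available for this purpose.

\section{Linking independent observations}

A polynomial that vanishes on the boundary does not determine the labels. For instance, the boundary of $\{x_1^2\ge1+x_2^2,\ x_1\ge0\}$ lies on a hyperbola, and the equation of the hyperbola does not say which branch bounds $K$. We therefore show that most points of $K$ can be joined to an independent observation within a subspace that is small enough to search.

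Let $K_\sigma=\{x:\min_iq_i(x)>\sigma\}$, and let $Z$ be a $d\times r$ matrix of independent $N(0,1)$ entries, with $r\ge2$. Call two unit vectors of $\R^r$ \emph{linked} if they lie in the same path component of
\[
\Omega=\{v\in S^{r-1}:Zv\in K_\sigma\}.
\]
Fix $\eps,\sigma\in(0,1/2)$ and a Borel set $A\subset K_{2\sigma}$ with $\gamma(A)\ge\eps$. For unit vectors $a,b$ with $a^\top b=\rho$, put
\[
L_r(\rho)=\Pr(Za\in A,\ a\text{ and }b\text{ are linked}).
\]
By rotation invariance, this depends on $a$ and $b$ only through $\rho$. It is nondecreasing in $r$. The points $Za$ and $Zb$ are independent when $\rho=0$, which is the case we need. We first reach a correlation that is bounded away from $\pm1$.

\begin{lemma}\label{lem:quad}
If $m=2$ and $s=k+2$, then $L_{2s}(1-1/s)\ge(\eps\sigma)^C$.
\end{lemma}

\begin{lemma}\label{lem:general}
For any $m$ and $r=2+\lceil\log_2(1/\eps)\rceil$, there is a $\rho$ with $1-\rho^2\ge c$ and $L_r(\rho)\ge\eps^C$.
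\end{lemma}

Lemma~\ref{lem:quad} constructs a path explicitly, whereas Lemma~\ref{lem:general} counts components. This is the only place where quadratics are treated differently from higher degrees. Two links with a common end can then be combined into a longer one.

\begin{lemma}\label{lem:double}
If $|\rho|<1$ and $0\le\beta\le1/2$, then $L_{2r-1}\{\rho^2-\beta(1-\rho^2)\}\ge L_r(\rho)^4$.
\end{lemma}

\begin{theorem}\label{thm:link}
There is an integer $r$, determined by $k$, $m$ and $\eps$, such that $L_r(0)\ge(\eps\sigma)^C$ for every $A$ as above. We have $r\le C$ if $m=2$, and $r\le C\log(1/\eps)$ for every $m$.
\end{theorem}

Neither $r$ nor the probability bound involves $d$, and $K$ need not be convex or connected. Because $A$ is arbitrary, the theorem describes all but an $\eps$ mass of the points of $K_{2\sigma}$, and not only an average point.

\section{Determining the label}

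Take $\sigma=c\eps^m$. Let $r$ and $\ell=(\eps\sigma)^C$ be the dimension and the lower bound in Theorem~\ref{thm:link}, and set
\[
n_0=\lceil\ell^{-1}\log(1/\eps)\rceil,\qquad H=m\{kn_0(r+1)^m/\eps\}^{1/2},\qquad\tau=\sigma/(8H).
\]
Let $\cN$ be a $\tau$-net of $S^{r-1}$ in geodesic distance that contains the coordinate vectors $e_1$ and $e_2$. Normalizing a cubic grid gives such a net with $|\cN|\le(Cr/\tau)^r$. Join two points of $\cN$ by an edge if their distance is at most $3\tau$. Compute $W$ and $\kappa$ as in Theorem~\ref{thm:arc}, with
\[
\xi=\min\{\sigma/2,\ \eps/(n_0|\cN|^2)\}.
\]

\noindent
Implementation of Step 3. Draw and store exact observations $(x^{(l)},y^{(l)})$ and independent standard Gaussian $d\times(r-2)$ matrices $Y_l$, for $l=1,\ldots,n_0$. Given a new point $x$, let $Z_l=(x,x^{(l)},Y_l)$. Call an edge \emph{open for $l$} if $W(Z_lv)\ge\kappa$ for every $v$ on the shorter great-circle arc between its ends. Set $\widehat y(x)=1$ if, for some $l$ with $y^{(l)}=1$, the edges open for $l$ connect $e_1$ to $e_2$. Otherwise set $\widehat y(x)=0$.

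\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{as:model} and~\ref{as:noise} hold, and let $\eps\in(0,1/2)$. Run Steps 1--3 with $\eps/250$ in place of $\eps$. With probability at least $0.9$, the resulting classifier satisfies $\gamma\{x:\widehat y(x)\ne1_K(x)\}\le\eps$. The number of observations, the training time and the time to evaluate $\widehat y$ are at most
\begin{itemize}
\item[1)] $d^{O(k)}\eps^{-C}$ if $m=2$;
\item[2)] $d^{O(km)}\eps^{-C\log(1/\eps)}$ for every $m$.
\end{itemize}
In both cases, at most $\eps^{-C}$ of the observations need to be exact.
\end{theorem}

As usual, the confidence can be raised to $1-\delta$ by repeating the procedure $O(\log(1/\delta))$ times and validating on fresh exact observations. Exchanging the two labels gives the same result for unions of polynomial thresholds.

The result is theoretical, and we report no numerical study. The exponent $C$ comes partly from the \L ojasiewicz inequality and has not been made explicit. Like the classifier of Diakonikolas et al.\ (2026), ours is not itself an intersection of $k$ thresholds. For $m\ge3$, the only obstacle to polynomial time is the dimension in Lemma~\ref{lem:general}: the same statement with bounded $r$ would remove the logarithm from 2).

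\appendix
\renewcommand{\thesection}{S}
\section{Supplement: proofs}

\subsection{Cited results}

We use the following published results. The constants in (F1)--(F3) do not depend on the dimension.

\medskip\noindent
(F1) If $R$ is a polynomial of degree at most $l$ in a standard Gaussian vector and $p\ge2$, then $(E|R|^p)^{1/p}\le(p-1)^{l/2}\|R\|$ (Janson, 1997, Theorem 5.10).

\smallskip\noindent
(F2) If also $\|R\|=1$, then $\Pr(|R|\le t)=O(l\,t^{1/l})$ for $t>0$ (Carbery and Wright, 2001).

\smallskip\noindent
(F3) Let $X$ and $\tilde X$ be jointly Gaussian standard vectors with cross-covariance $\beta I$, where $|\beta|\le1/2$. Then $\Pr(X\in B,\tilde X\in\tilde B)\ge\gamma(B)^2\gamma(\tilde B)^2$ for Borel sets $B,\tilde B$. This is the reverse hypercontractive inequality of Borell (1982), in the two-function form of Mossel et al.\ (2006) with both exponents equal to $1/2$. Negative $\beta$ is covered by reflecting $\tilde B$.

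\smallskip\noindent
(F4) The common real zero set in $\R^n$ of polynomials of degree at most $l$ has at most $l(2l-1)^{n-1}$ connected components (Milnor, 1964).

\smallskip\noindent
(F5) Let $F$ and $G$ be continuous semialgebraic functions on a compact semialgebraic set, with $G=0$ wherever $F=0$. Then $|G|^N\le B|F|$ for some integer $N\ge1$ and some constant $B$. This is the \L ojasiewicz inequality (Bochnak et al., 1998, Corollary 2.6.7).

\medskip
By (F1), $\|R_1R_2\|\le C\|R_1\|\|R_2\|$ for polynomials of degree $O(D)$. By Parseval's identity in $\theta$ and rotation invariance, $\|\partial R\|\le(\deg R)\|R\|$. We also use the Tarski--Seidenberg theorem, by which a function with a first-order definition over the reals is semialgebraic.

\subsection{Proofs of Lemmas \ref{lem:inv} and \ref{lem:boundary}}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
By independence, the numerator and the denominator in (\ref{eq:ratio}) both contain the factor $E\exp(t^\top u)$. This series has constant term $1$, so it cancels. What remains is $E\{y\exp(t^\top x-|t|^2/2)\}$, and the generating function of the $h_\alpha$ gives (\ref{eq:ratio}).

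Let $N\le(d+1)^{4D}$ be the number of indices $\alpha$. By H\"older's inequality, each of $\tilde x^\alpha$ and $y\tilde x^\alpha$ has second moment at most $C$. By Markov's inequality, with probability at least $0.99$ all $2N$ sample moments are within $\Delta=(CN/n)^{1/2}\le1$ of their expectations. Each $\mu_\alpha$ is a polynomial in the boundedly many moments whose indices are coordinatewise at most $\alpha$. Its degree and coefficients are bounded in terms of $D$. Hence $|\widehat\mu_\alpha-\mu_\alpha|\le C\Delta$, and $|\widehat\mu-\mu|\le CNn^{-1/2}\le\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Almost surely $q_i(x)\ne0$ for all $i$, so each $q_i[\cdot]$ has finitely many zeros. By rotation invariance and Fubini's theorem,
\[
2\pi\Lambda(R)=E\int_I\frac{d}{d\theta}R[\theta]\,d\theta=-E\sum_\theta\chi(\theta)R[\theta].
\]
At every crossing some $q_i[\theta]$ is zero, and so $P[\theta]=0$.
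\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

We prove an exact statement on a single circle, make it quantitative by (F5), and take expectations.

\medskip\noindent
\emph{Test functions on a circle.}
Let $\cC$ be the set of tuples $\omega=(g_1,\ldots,g_k,w)$ of real trigonometric polynomials with $\deg g_i\le m$, $\deg w\le2D$ and $w\ge0$. Let $|\omega|^2$ be the sum of their mean squares. Then $\cC$ is a closed semialgebraic cone that depends only on $k$ and $m$. Put $I(\omega)=\{\theta:\min_ig_i(\theta)\ge0\}$.

Let $J$ be the set of $j\in\{0,\ldots,2m\}^k$ with at least one odd entry. For $j\in J$, let $i_0=i_0(j)$ be the position of the first odd entry, and define
\[
\varphi_j=g_{i_0}^{(j_{i_0})}\prod_{i\ne i_0}\big(g_i^{(j_i)}\big)^2,\qquad S_j(\omega)=-\int_{I(\omega)}(w\varphi_j)'\,d\theta,
\]
where the superscripts in parentheses denote derivatives. Call $\omega$ regular if no $g_i$ is identically zero. A regular $\omega$ has at most $2D$ crossings, defined as in \S3, and
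\begin{equation}\label{eq:Sj}
S_j(\omega)=\sum_\theta\chi(\theta)w(\theta)\varphi_j(\theta).
\end{equation}
If $\omega$ is not regular, then $\varphi_j\equiv0$ and $S_j(\omega)=0$. Writing points of the circle as $(\cos\theta,\sin\theta)$, we see that $S_j$ is semialgebraic. It is positively homogeneous of degree $2k$.

The function $S_j$ is also continuous. Indeed, let $\omega_n\to\omega$. If $\omega$ is regular, then $1_{I(\omega_n)}\to1_{I(\omega)}$ outside a finite set, and dominated convergence applies. If $\omega$ is not regular, the integrand tends to zero uniformly.

\medskip\noindent
\emph{Signs at the crossings.}
Let $\omega$ be regular and $\theta$ a crossing. Let $\nu_i=\nu_i(\theta)\in\{0,\ldots,2m\}$ be the order of vanishing of $g_i$ at $\theta$. All the $g_i$ are positive at $\theta+\chi(\theta)h$ for small $h>0$, so
\[
\chi(\theta)^{\nu_i}g_i^{(\nu_i)}(\theta)>0\qquad(i=1,\ldots,k).
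\]
Some $g_i$ is negative on the other side of $\theta$, so some $\nu_i$ is odd. Therefore $\nu\in J$ and $\chi(\theta)\varphi_\nu(\theta)>0$. Moreover, $\varphi_j(\theta)=0$ unless $\nu\le j$ coordinatewise.

Put $F_l=\sum_{j\in J,\,|j|<l}|S_j|$. We claim that, for regular $\omega$ and $l\ge1$, the equality $F_l(\omega)=0$ implies
\begin{itemize}
\item[(i)] $w$ vanishes at every crossing with $|\nu|<l$;
\item[(ii)] $S_j(\omega)\ge0$ for every $j\in J$ with $|j|=l$.
\end{itemize}
For $l=1$, statement (i) is vacuous. If (i) holds for $l$ and $|j|=l$, then (\ref{eq:Sj}) reduces to
\[
S_j(\omega)=\sum_{\theta:\,\nu(\theta)=j}w(\theta)|\varphi_j(\theta)|,
\]
in which every $|\varphi_j(\theta)|$ is positive. This gives (ii). If these $S_j$ vanish as well, it also gives (i) for $l+1$. The claim follows by induction. Statement (ii) is trivially true when $\omega$ is not regular.

\medskip\noindent
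\emph{Taking expectations.}
Now let $\omega=(q_1[\cdot],\ldots,q_k[\cdot],W[\cdot])$. By Jensen's inequality, rotation invariance and (F1), each moment of $|\omega|$ is bounded in terms of $k$, $m$ and its order.

Suppose that $G\ge0$ is a continuous semialgebraic function on $\cC$, homogeneous of degree $h\ge1$, which vanishes wherever $F_l$ does. Apply (F5) on $\{\omega\in\cC:|\omega|=1\}$. Since $G$ is bounded there, we may increase the exponent so that $N>2k$. Homogeneity gives $G\le C|\omega|^{h-2k/N}F_l^{1/N}$ on $\cC$, and H\"older's inequality gives
\begin{equation}\label{eq:loj}
EG\le C(EF_l)^{1/N}.
\end{equation}
We use this for finitely many functions $G$, all determined by $k$ and $m$.

We have $\varphi_j=U_j[\cdot]$, where $U_j=(\partial^{j_{i_0}}q_{i_0})\prod_{i\ne i_0}(\partial^{j_i}q_i)^2$ has degree at most $2D$ and norm at most $C$. Write $W=\sum_a\lambda_aQ_a^2$. By Lemma~\ref{lem:boundary},
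\[
|ES_j|=2\pi|\Lambda(WU_j)|=2\pi\Big|\sum_a\lambda_a\langle TQ_a,Q_aU_j\rangle\Big|\le C\eta .
\]
For $|j|=l$, statement (ii) allows us to apply (\ref{eq:loj}) to the negative part $S_j^-$. Thus
\[
E|S_j|=ES_j+2ES_j^-\le C\eta+C(EF_l)^{1/N}.
\]
Starting from $F_1=0$, after $2D$ steps we obtain $EF_{2D+1}\le C\eta^c$.

Finally, let $G(\omega)$ be the positive part of
\[
\sup\ \min\Big\{\min_ig_i(\theta_0),\ -\min_ig_i(\theta_1),\ \min_\Gamma w\Big\},
\]
where the supremum is over closed arcs $\Gamma$ and points $\theta_0,\theta_1\in\Gamma$. This function is Lipschitz, semialgebraic and homogeneous of degree one. If $G(\omega)>0$, then $\omega$ is regular and some arc on which $w>0$ contains a crossing. Every crossing has $|\nu|\le2D$, so (i) forces $F_{2D+1}(\omega)\ne0$. Hence (\ref{eq:loj}) applies, and $EG\le C\eta^c$.

On the event in the theorem, either $G\ge\kappa$ or some $|q_i|$ is less than $\kappa$ at $x_0$ or $x_t$. Markov's inequality and (F2) complete the proof. \qed

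\subsection{Proof of Theorem \ref{thm:arc}}

\emph{The space $\hS$.}
By Bessel's inequality,
\[
|\langle(\widehat T-T)Q,V\rangle|\le|\widehat\mu-\mu|\,\|\partial(QV)\|\le C|\widehat\mu-\mu|\,\|Q\|\|V\|.
\]
By Lemma~\ref{lem:inv}, $Cd^{O(D)}\eta^{-4}$ observations therefore give $\|\widehat T-T\|\le\eta^2$ with probability at least $0.99$. Assume this bound. Every unit $Q\in\hS$ then satisfies $\|TQ\|\le2\eta$. Let $\widehat P$ be the projection of $P$ onto $\hS$. Since $TP=0$,
\[
\eta^2\|P-\widehat P\|^2\le\|\widehat TP\|^2\le\eta^4\|P\|^2 .
\]
Thus $\|P-\widehat P\|\le\eta\|P\|$, and in particular $\hS\ne\{0\}$.

\medskip\noindent
\emph{The iteration.}
Every iterate $W$ is a convex combination of squares of unit members of $\hS$. So $EW=1$, and $\Phi(W)=E\log(W+\kappa)$ lies in $[\log\kappa,\log2]$. By (F1), $\|Q^2-W\|^2\le C_0$ for every unit $Q$, where $C_0\ge1$ is a constant. Take $\lambda=\kappa^2/C_0$.

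Suppose that the simulated estimates have the stated accuracy. If an update is made, then $E\{Q^2/(W+\kappa)\}\ge2$. The second derivative of $\log(\cdot+\kappa)$ is at least $-\kappa^{-2}$ on $[0,\infty)$, so the update increases $\Phi$ by at least
\[
\lambda E\frac{Q^2-W}{W+\kappa}-\frac{\lambda^2C_0}{2\kappa^2}\ge\frac\lambda2 .
\]
There are hence at most $C\kappa^{-3}$ rounds, and we stop after that many in any case. In an orthonormal basis of $\hS$, each entry of the quadratic form is the mean of a variable with variance at most $C\kappa^{-2}$. By Markov's inequality for the squared Frobenius error, $Cd^{O(D)}\kappa^{-5}$ draws per round make all rounds accurate with probability at least $0.99$. All matrices and coefficient lists have size $d^{O(D)}$, up to a factor $C$, so the total cost is as claimed.

At termination, $E\{Q^2/(W+\kappa)\}\le4\|Q\|^2$ for all $Q\in\hS$. We choose $\eta$ with $\eta^2\le\kappa$, and obtain
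\begin{equation}\label{eq:dom}
E\frac{P^2}{W+\kappa}\le8\|\widehat P\|^2+\frac{2\|P-\widehat P\|^2}{\kappa}\le10\|P\|^2\le C.
\end{equation}

\noindent
\emph{The two statements.}
By Theorem~\ref{thm:stable}, statement 1) fails with probability at most $\xi/2$, provided that the constant in $\kappa$ is small and the exponent in $\eta$ is large.

For 2), use the equivalence of norms on trigonometric polynomials of degree at most $2D$, together with Markov's inequality. With probability at least $1-\xi/4$, the first derivative of $P[\cdot]$ and the second derivative of $W[\cdot]$ are bounded in absolute value by $B=C/\xi\ge1$. Suppose that these bounds hold and 2) fails. Then some $\theta_0$ has $W[\theta_0]<\kappa$ and $P[\theta_0]\ge\xi^k$. For $|h|\le(\kappa/B)^{1/2}$,
\begin{gather*}
W[\theta_0+h]\le W[\theta_0+h]+W[\theta_0-h]\le2W[\theta_0]+Bh^2\le3\kappa,\\
P[\theta_0+h]\ge\xi^k-(\kappa B)^{1/2}\ge\xi^k/2 .
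\end{gather*}
It follows that
\[
\int_0^{2\pi}\frac{P[\theta]^2}{W[\theta]+\kappa}\,d\theta\ge\frac{\xi^{2k}}{8(\kappa B)^{1/2}} .
\]
By (\ref{eq:dom}), the integral has expectation at most $C$. This event therefore has probability at most $C(\kappa B)^{1/2}\xi^{-2k}\le\xi/4$. The three failure probabilities sum to at most $\xi$. \qed

\subsection{Proofs of Lemmas \ref{lem:quad}--\ref{lem:double} and Theorem \ref{thm:link}}

The first proof combines the box inequality, familiar from Gowers (2001), with a rank-reduction step of the kind used for quadratic maps by Barvinok (1995).

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Write $q=(q_1,\ldots,q_k)$, $B=(2k/\eps)^{1/2}$ and $\zeta=\sigma/(s+1)$. By Chebyshev's inequality, $q$ takes values in $[0,B]^k$ on a part of $A$ of measure at least $\eps/2$. Cover $[0,B]^k$ by cubes of side $\zeta$. One of them gives a set $A_0\subset A$ on which each $q_i$ varies by at most $\zeta$, with
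\[
\gamma(A_0)\ge(\eps/2)\lceil B/\zeta\rceil^{-k}\ge(\eps\sigma)^C .
\]

Index the coordinate vectors of $\R^{2s}$ as $e_{j,\pm1}$ and the columns of $Z$ as $z_{j,\pm1}$, for $j=1,\ldots,s$. For $a\in\R^s$, put
\[
v(a)=s^{-1/2}\sum_{j=1}^s\Big(\frac{1+a_j}2\,e_{j,1}+\frac{1-a_j}2\,e_{j,-1}\Big).
\]
This is a unit vector whenever $|a|^2=s$. For $a\in\{-1,1\}^s$, we have $Zv(a)=s^{-1/2}\sum_jz_{j,a_j}$. Applying the Cauchy--Schwarz inequality once for each $j$ gives
\begin{equation}\label{eq:box}
\Pr\big\{Zv(a)\in A_0\text{ for all }a\in\{-1,1\}^s\big\}\ge\gamma(A_0)^{2^s}.
\end{equation}

Assume that this event holds, and let $\mathbf1=(1,\ldots,1)$. Since $q$ is quadratic, we can write
\[
q\{Zv(a)\}=q\{Zv(\mathbf1)\}+F(a)+\sum_{j=1}^s(a_j^2-1)w_j,
\]
where $w_j\in\R^k$ and each coordinate $F_i$ is multilinear of degree at most two. On $\{-1,1\}^s$ we have $|F_i|\le\zeta$. By Parseval's identity, the coefficient vector of $F_i$ has norm at most $\zeta$. Hence, on the whole sphere $|a|^2=s$,
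\[
|F_i(a)|\le\zeta(1+s+s^2/2)^{1/2}\le\sigma .
\]

The $k+2$ vectors $(1,w_j)\in\R^{k+1}$ are linearly dependent. So there is a $\delta\ne0$ with $\sum_j\delta_j=0$ and $\sum_j\delta_jw_j=0$. Scale it so that its smallest entry is $\delta_{j_0}=-1$, and consider the path
\[
a_j(t)=(1+t\delta_j)^{1/2},\qquad0\le t\le1 .
\]
Along it, $|a|^2=s$ and $\sum_j(a_j^2-1)w_j=0$. Therefore $q_i\{Zv(a)\}>2\sigma-\sigma$ for every $i$, that is, $v(a)\in\Omega$. The same holds for the path obtained by changing the sign of coordinate $j_0$. The two paths meet at $t=1$, where that coordinate is zero.

Thus $v(\mathbf1)$ is linked to $v(\mathbf1^{(j_0)})$, where $\mathbf1^{(j)}$ is $\mathbf1$ with the $j$th sign changed. For each of the $s$ possible indices $j$, we have $v(\mathbf1)^\top v(\mathbf1^{(j)})=1-1/s$. A union bound and (\ref{eq:box}) give $sL_{2s}(1-1/s)\ge\gamma(A_0)^{2^s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
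The set $\Omega$ is a union of components of the part of $S^{r-1}$ on which $\prod_i\{q_i(Zv)-\sigma\}\ne0$. That part is homeomorphic to
\[
\Big\{(v,t)\in\R^{r+1}:|v|^2=1,\ t\prod_i\{q_i(Zv)-\sigma\}=1\Big\}.
\]
By (F4), $\Omega$ has at most $B^{r+1}$ components, where $B=2D+1$. They are open in the sphere, and hence path connected.

Let $a$ and $b$ be independent uniform points of $S^{r-1}$. Given $Z$, let $p_j$ be the uniform measure of the set of $v$ in the $j$th component with $Zv\in A$. Then $E\sum_jp_j=\gamma(A)\ge\eps$. By the Cauchy--Schwarz and Jensen inequalities,
\[
EL_r(a^\top b)\ge E\sum_jp_j^2\ge\eps^2B^{-(r+1)}\ge(2B)^{-2(r-1)},
\]
where we used $\eps\ge2^{-(r-1)}$ and $r+1\le2(r-1)$.

The sine of the angle between $a$ and $b$ has density proportional to $t^{r-2}(1-t^2)^{-1/2}$ on $[0,1]$. By rescaling $t$, it is at most $\delta$ with probability at most $\delta^{r-1}$. For $\delta=1/(8B^2)$, this is at most half of $(2B)^{-2(r-1)}$. Consequently, some $\rho$ with $1-\rho^2>\delta^2$ satisfies $L_r(\rho)\ge(2B)^{-2(r-1)}/2\ge\eps^C$.
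\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
In the definition of $L_r(\rho)$, take $b=e_1$ and $a=\rho e_1+(1-\rho^2)^{1/2}e_2$. Write a standard Gaussian $d\times(2r-1)$ matrix as $Z=(z,Y,Y^*)$, where $Y$ and $Y^*$ have $r-1$ columns each. Put $\tilde Y=-\beta Y+(1-\beta^2)^{1/2}Y^*$.

Let $p(z)$ be the conditional probability, given $z$, that the event defining $L_r(\rho)$ holds for the matrix $(z,Y)$. By (F3) and Jensen's inequality, it holds for both $(z,Y)$ and $(z,\tilde Y)$ with probability at least $E\{p(z)^4\}\ge L_r(\rho)^4$.

For $(t,v)\in\R\times\R^{r-1}$, define the linear isometries
\[
O_1(t,v)=(t,v,0),\qquad O_2(t,v)=\big(t,-\beta v,(1-\beta^2)^{1/2}v\big).
\]
Then $ZO_1=(z,Y)$, $ZO_2=(z,\tilde Y)$ and $O_1b=O_2b$. If both events hold, then $ZO_1a\in A$, and $O_1a$ is linked to $O_2a$ through $O_1b$. The inner product of $O_1a$ and $O_2a$ is $\rho^2-\beta(1-\rho^2)$.
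\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Start from Lemma~\ref{lem:quad} if $m=2$, and from Lemma~\ref{lem:general} otherwise. In both cases $\Delta=1-\rho^2\ge c$. Lemma~\ref{lem:double} changes the correlation to $\rho_*=1-(1+\beta)\Delta$.

If $\Delta\ge2/3$, choose $\beta=1/\Delta-1\in[0,1/2]$, which gives $\rho_*=0$. Otherwise choose $\beta=1/2$. Then $0<\rho_*<1$ and $1-\rho_*^2\ge1-\rho_*=3\Delta/2$. We therefore reach correlation zero after at most $C$ applications. Each one at most doubles $r$ and raises the probability bound to the fourth power. Since $L_r(0)$ is nondecreasing in $r$, we may use the largest dimension that can arise, which does not depend on $A$ or on the $q_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the parameters of \S5 and rescale $\eps$ at the end. Fix a $W$ with the property in Theorem~\ref{thm:arc}. Let $x$ be a fresh Gaussian point, so that each $Z_l$ is a standard Gaussian matrix independent of $W$. Let $p(x)$ be the conditional probability, given $x$, that $e_1$ and $e_2$ are linked under $Z_1$. Each of the following five events has probability at most $\eps$.

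\smallskip\noindent
(E1) \emph{The point $x$ lies in $K\setminus K_{2\sigma}$.} This follows from (F2) and the choice $\sigma=c\eps^m$.

\smallskip\noindent
(E2) \emph{The point $x$ lies in $A=\{x\in K_{2\sigma}:p(x)<\ell\}$.} If $\gamma(A)\ge\eps$, then Theorem~\ref{thm:link} would give $\ell\le E\{1_A(x)p(x)\}<\ell$.

\smallskip\noindent
(E3) \emph{We have $p(x)\ge\ell$, but $e_1$ and $e_2$ are linked under none of the $Z_l$.} The $Z_l$ are independent given $x$, and $(1-\ell)^{n_0}\le\eps$.

\smallskip\noindent
(E4) \emph{Some function $F(v)=q_i(Z_lv)$ is not $H$-Lipschitz in geodesic distance.} The polynomials of degree at most $m$ on $S^{r-1}$ form a rotation-invariant space of dimension at most $(r+1)^m$. The sum of the squares of an orthonormal basis is constant and equal to that dimension. Hence $\sup F^2$ is at most $(r+1)^m$ times the mean square of $F$ on the sphere, which has expectation $\|q_i\|^2=1$. By Bernstein's inequality on great circles, the Lipschitz constant is at most $m\sup|F|$. It exceeds $H$ with probability at most $m^2(r+1)^m/H^2=\eps/(kn_0)$, and there are $kn_0$ such functions.

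\smallskip\noindent
(E5) \emph{Statement 1) or 2) of Theorem~\ref{thm:arc} fails on the image of some edge under some $Z_l$.} An edge is an arc $a\cos\theta+b\sin\theta$, $0\le\theta\le t$, with fixed orthonormal $a,b$ and $t\le\pi$. The vectors $Z_la$ and $Z_lb$ are independent and standard Gaussian. The total failure probability is thus at most $n_0|\cN|^2\xi\le\eps$.

\smallskip
Suppose that none of these events occurs. If $\widehat y(x)=1$, then by statement 1) the value of $1_K$ is the same at the images of all vertices of an open path from $e_1$ to $e_2$. Hence $1_K(x)=y^{(l)}=1$.

Conversely, let $x\in K$. As (E1)--(E3) do not occur, $e_1$ and $e_2$ are linked under some $Z_l$. In particular $x^{(l)}\in K$, so $y^{(l)}=1$. Choose points along the linking path at successive distances at most $\tau$, and replace each by a nearest point of $\cN$. After repeated consecutive points are deleted, this gives a path in the graph from $e_1$ to $e_2$. Every point $v$ on its edges is within $4\tau$ of the linking path, so
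\[
q_i(Z_lv)>\sigma-4\tau H=\sigma/2\ge\xi\qquad(i=1,\ldots,k).
\]
By statement 2), all these edges are open, and $\widehat y(x)=1$.

Given $W$, the expected error of $\widehat y$ is therefore at most $5\eps$. By Markov's inequality, the error is at most $250\eps$ with probability at least $0.98$. Together with Theorem~\ref{thm:arc}, this proves the accuracy claim once $\eps$ is replaced by $\eps/250$.

It remains to count operations. We have $n_0\le\eps^{-C}$ and $\tau\ge\eps^C$, so $|\cN|$ and $1/\xi$ are at most $\eps^{-Cr}$. By Theorem~\ref{thm:arc}, Steps 1 and 2 cost $d^{O(D)}\eps^{-Cr}$. On an edge, $W$ is a trigonometric polynomial of degree at most $2D$, which is determined by $4D+1$ evaluations. Whether it stays at or above $\kappa$ on the arc can then be decided in $C$ operations by Sturm's theorem. The $n_0$ graph searches thus also cost $d^{O(D)}\eps^{-Cr}$. Statements 1) and 2) of the theorem follow from the two bounds on $r$ in Theorem~\ref{thm:link}. Only the $n_0$ observations in Step 3 need to be exact. \qed

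\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A general approach to polynomial-time truncated learning via low-degree moments (2026). Preprint, arXiv:2612.08812.

Barvinok, A. (1995). Problems of distance geometry and convex properties of quadratic maps. \emph{Discrete Comput.\ Geom.} 13.

Blum, A. and Kannan, R. (1997). Learning an intersection of a constant number of halfspaces over a uniform distribution. \emph{J.\ Comput.\ System Sci.} 54.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer.

Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math.\ Z.} 180.

Br\'ehard, F., Joldes, M. and Lasserre, J.-B. (2019). On moment problems with holonomic functions. \emph{Proc.\ ISSAC}.

Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math.\ Res.\ Lett.} 8.

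Diakonikolas, I., Kane, D. M., Ma, M., Ren, L. and Tran, T. (2026). Beyond multi-index models: learning intersections of degree-2 PTFs. arXiv:2611.05114.

Diakonikolas, I., Kane, D. M. and Stewart, A. (2018). Learning geometric concepts with nasty noise. \emph{Proc.\ STOC}.

Frank, M. and Wolfe, P. (1956). An algorithm for quadratic programming. \emph{Naval Res.\ Logist.\ Quart.} 3.

Gowers, W. T. (2001). A new proof of Szemer\'edi's theorem. \emph{Geom.\ Funct.\ Anal.} 11.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Kane, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. \emph{Comput.\ Complexity} 20.

Klivans, A. R., O'Donnell, R. and Servedio, R. A. (2008). Learning geometric concepts via Gaussian surface area. \emph{Proc.\ FOCS}.

Lasserre, J.-B. and Putinar, M. (2015). Algebraic-exponential data recovery from moments. \emph{Discrete Comput.\ Geom.} 54. arXiv:1401.6831.

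Li, B. and Wang, S. (2007). On directional regression for dimension reduction. \emph{J.\ Amer.\ Statist.\ Assoc.} 102.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J.\ Amer.\ Statist.\ Assoc.} 86.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann.\ Statist.} 11.

Luo, W., Xue, L., Yao, J. and Yu, X. (2017). Inverse moment methods for sufficient forecasting using high-dimensional predictors. arXiv:1705.00395.

Milnor, J. (1964). On the Betti numbers of real varieties. \emph{Proc.\ Amer.\ Math.\ Soc.} 15.

Mossel, E., O'Donnell, R., Regev, O., Steif, J. E. and Sudakov, B. (2006). Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J.\ Math.} 154.

Vempala, S. (2010). Learning convex concepts from Gaussian distributions with PCA. \emph{Proc.\ FOCS}.

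\endgroup
\end{document}
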